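\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Solitary waves in plasmonic Bragg gratings with an arbitrary spectral line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-wave Maxwell-Duffing equations are studied without the narrow-line approximation. It is proved that a Gaussian or Lorentzian line of any width admits no moving solitary wave of finite energy. Exponentially localized moving waves require a discrete line. Such waves are constructed for every finite number of resonance frequencies, including an infinite sequence of new two-hump waves for a single frequency. Standing solitary waves are found for every line shape.
\end{abstract}

\maketitle

\section{Introduction}

Resonant Bragg gratings can transmit intense pulses at frequencies where weak light is reflected. For films of two-level atoms this is a form of self-induced transparency~\cite{MH,MK}, and both standing and moving gap solitons are known~\cite{KKM}. The $2\pi$-pulse returns every atom to its ground state, whatever the detuning. It therefore survives inhomogeneous broadening, in a uniform medium~\cite{MH} and in a grating~\cite{M95}.

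Metallic nanoparticles respond to light as Duffing oscillators, and differences in their shapes broaden the resonance. Gabitov, Korotkevich, Maimistov and McMahon~\cite{GKMM,GKMM2} derived the equations of a grating containing such particles for a general line shape. For an infinitely narrow line they found an exact family of solitary waves parametrized by velocity. Similar pulses had been obtained in the one-wave model~\cite{GILMSS}, and the scattering of the grating pulses by defects was simulated in~\cite{KM}. All these solutions assume identical particles. To our knowledge it has remained open whether they exist for a broadened line.

In this paper we treat arbitrary line shapes, velocities and frequencies. We show that a Duffing medium has no analogue of the $2\pi$-pulse: no exponentially localized pulse returns a continuum of oscillators to rest (Theorem~\ref{T1}). For a line with positive continuous density we exclude all moving solitary waves of finite energy (Theorem~\ref{T2}). We then construct moving waves for any finite number of frequencies, and moving waves outside the family of~\cite{GKMM} for one frequency (Theorem~\ref{T3}). Finally, we obtain standing waves for every line (Theorem~\ref{T4}).

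The nonexistence proof rests on the monotonicity of the action of a forced oscillator with respect to its detuning. The construction of moving waves adapts the mechanism of homoclinic cascades near a saddle-center~\cite{MHO}, which is familiar in the theory of embedded solitons~\cite{CMYK}. Multi-hump pulses were found numerically in a related doubly resonant medium in~\cite{FGMR}.

\section{Basic Equations}

We start from the lossless equations of~\cite{GKMM} in the rotating frame,
\begin{equation}\label{MD}
i(\partial_\zeta+\partial_\tau)f_1=-\langle q\rangle,\qquad
i(\partial_\zeta-\partial_\tau)f_2=\langle q\rangle,\qquad
i\partial_\tau q+\Delta q+|q|^2q=-(f_1+f_2).
\end{equation}
Here $f_1,f_2$ are the counter-propagating fields, and $q$ is the polarization of the particles with detuning $\Delta$, which includes the Bragg mismatch. Brackets denote the average over the line shape $g$, an arbitrary probability measure in $\Delta$. The anharmonicity is scaled to $1$. Negative anharmonicity reduces to this case by $(f_1,f_2,q,\Delta)\to(\bar f_1,\bar f_2,-\bar q,-\Delta)$.

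A \emph{solitary wave} with velocity $v$ and frequency $\omega$ is a nonzero solution
\[
(f_1,f_2,q)=e^{-i\omega\tau}\bigl(F_1(\xi),F_2(\xi),P(\xi,\Delta)\bigr),\qquad \xi=\zeta-v\tau,
\]
with finite energy $\int(|F_1|^2+|F_2|^2+\langle|P|^2\rangle)\,d\xi$. It satisfies
\begin{equation}\label{TW}
\begin{gathered}
i(1-v)F_{1\xi}+\omega F_1=-\langle P\rangle,\qquad i(1+v)F_{2\xi}-\omega F_2=\langle P\rangle,\\
-ivP_\xi+(\omega+\Delta+|P|^2)P=-(F_1+F_2).
\end{gathered}
\end{equation}
Functions whose derivatives occur are locally absolutely continuous, and equations hold almost everywhere. The reflection $\zeta\to-\zeta$, $f_1\leftrightarrow f_2$ allows us to take $v\ge0$.

Let $v>0$. The derivatives of $(1-v)|F_1|^2$, $(1+v)|F_2|^2$ and $v|P|^2$ are
\[
-2\,{\rm Im}\,\bar F_1\langle P\rangle,\qquad 2\,{\rm Im}\,\bar F_2\langle P\rangle,\qquad -2\,{\rm Im}\,(\bar F_1+\bar F_2)P .
\]
These quantities and their derivatives are integrable, for $g$-almost every $\Delta$, so all three vanish at $\xi=\pm\infty$. Integration and Fubini's theorem give
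\begin{equation}\label{flux0}
(1-v)|F_1|^2-(1+v)|F_2|^2=v\langle|P|^2\rangle .
\end{equation}
For $v\ge1$ this forces $F_2=P=0$, and then $F_1=0$. Moving waves therefore have $0<v<1$.

In the variables $S=-(F_1+F_2)$ and $G=(1-v)F_1+(1+v)F_2$ the field equations read
\[
iS_\xi=\frac{2v\langle P\rangle}{1-v^2}-\omega\,\frac{(1+v^2)S+G}{v(1-v^2)},\qquad
iG_\xi=\frac{\omega}{v}(S+G).
\]
If $\omega=0$, finite energy implies $G=0$. We rescale by
\[
\sigma=\sqrt{\frac{2v^2}{1-v^2}},\quad \eta=\frac{\sigma\xi}{v},\quad w=\frac{\omega}{\sigma},\quad
S=\sigma^{3/2}F,\quad P=\sigma^{1/2}Q,\quad G=-\omega\sigma^{1/2}Z .
\]
With $\alpha=w(1+v^2)/(1-v^2)$, and a prime denoting $d/d\eta$, we obtain
\[
iF'=-\alpha F+\langle Q\rangle+\frac{w^2}{1-v^2}Z,\qquad iZ'=wZ-F,\qquad
iQ'=\Bigl(\frac\Delta\sigma+w+|Q|^2\Bigr)Q-F .
\]
The variable $Z$, which is absent when $\omega=0$, acts as one more oscillator. Thus~(\ref{TW}) is equivalent to
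\begin{equation}\label{ODE}
iF'=-\alpha F+\int Q\,dm,\qquad iQ'=(\lambda+\kappa|Q|^2)Q-F .
\end{equation}
The finite measure $m$ counts the nanoparticles ($\lambda=\Delta/\sigma+w$, $\kappa=1$, weight $g$) together with the harmonic oscillator $Z$ ($\lambda=w$, $\kappa=0$, weight $w^2/(1-v^2)$). Relation~(\ref{flux0}) becomes
\begin{equation}\label{flux}
|F|^2=\int|Q|^2dm .
\end{equation}
For each oscillator we have
\begin{equation}\label{h}
(|Q|^2)'=2\,{\rm Im}\,\bar FQ,\qquad h'=-2\,{\rm Re}\,\bar F'Q,\qquad
h=\lambda|Q|^2+\tfrac12\kappa|Q|^4-2\,{\rm Re}\,\bar FQ .
\end{equation}
In particular, $|Q|$ changes at a rate of at most $|F|$.

The family of~\cite{GKMM} corresponds to $g=\delta_{\Delta_0}$, $\omega=0$ and $\Omega=\Delta_0/\sigma\in(-2,2)$. With $\Omega=2\cos2\gamma$, $\beta=2\sin2\gamma$ and $0<\gamma<\pi/2$, it can be written as
\begin{equation}\label{pulse}
F_\Omega=\frac{\beta\,e^{-i\Omega\eta/2}}{\sqrt2\,\cosh(\beta\eta/2+i\gamma)},\qquad
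Q_\Omega=F_\Omega\,\frac{\cosh(\beta\eta/2-i\gamma)}{\cosh(\beta\eta/2+i\gamma)} .
\end{equation}
A shift of the integration contour gives its area,
\begin{equation}\label{area}
\int F_\Omega\,d\eta=\frac{\sqrt2\,\pi\,e^{-\Omega\gamma/\beta}}{\cosh(\pi\Omega/2\beta)}\neq0 .
\end{equation}

\section{Residual Excitation of the Medium}

We consider a single oscillator which starts from rest,
\begin{equation}\label{osc}
iQ'=(\lambda+|Q|^2)Q-F(\eta),\qquad Q(-\infty)=0 .
\end{equation}
In this section $F$ is any nonzero function with $\int(1+|\eta|)|F|\,d\eta<\infty$. For $u=e^{i\lambda\eta}Q$ the problem reads
\begin{equation}\label{volt}
u(\eta)=i\int_{-\infty}^\eta Fe^{i\lambda s}ds-i\int_{-\infty}^\eta|u|^2u\,ds .
\end{equation}
Every solution obeys $|Q|\le\int_{-\infty}^\eta|F|$, and this bound is integrable at $-\infty$. A contraction argument near $-\infty$ therefore gives a unique solution $Q_\lambda$, which is global and continuous in $\lambda$. The intensity left behind by the pulse,
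\[
I(\lambda)=\lim_{\eta\to+\infty}|Q_\lambda|^2=2\int{\rm Im}\,\bar FQ_\lambda\,d\eta,
\]
is a bounded continuous function of $\lambda$.

\subsection{Monotonicity of the action}

Suppose that $I(\lambda)=0$ for all real $\lambda$. Then
\[
|Q_\lambda(\eta)|\le E(\eta)=\min\Bigl(\int_{-\infty}^\eta|F|,\ \int_\eta^\infty|F|\Bigr),
\]
and $E$ is bounded and integrable. Any difference quotient $X$ of $Q_\lambda$ with respect to $\lambda$ satisfies $|X|'\le E+3E^2|X|$ and $X(-\infty)=0$. By Gronwall's inequality these quotients are uniformly bounded. They converge to the solution $X=\partial_\lambda Q$ of
\[
iX'=(\lambda+2|Q|^2)X+Q^2\bar X+Q,\qquad X(-\infty)=0 .
\]
Combining this equation with~(\ref{osc}), we find
\begin{equation}\label{key}
({\rm Im}\,\bar QX)'=-2|Q|^2\,{\rm Re}\,\bar QX-{\rm Re}\,\bar FX-|Q|^2 .
\end{equation}
The product $\bar QX$ vanishes at both ends. Integration of~(\ref{key}) then gives
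\begin{equation}\label{M}
\frac{dM}{d\lambda}=-\int|Q_\lambda|^2d\eta,\qquad
M(\lambda)=\int\Bigl(\tfrac12|Q_\lambda|^4+{\rm Re}\,\bar FQ_\lambda\Bigr)d\eta .
\end{equation}
Dominated convergence justifies the differentiation. Up to sign, $M$ is the action of the trajectory.

On the other hand, (\ref{volt}) and Gronwall's inequality give
\[
\sup_\eta|Q_\lambda|\le\exp\Bigl(\int E^2\Bigr)\,\sup_\eta\Bigl|\int_{-\infty}^\eta Fe^{i\lambda s}ds\Bigr| .
\]
The right-hand side tends to zero as $|\lambda|\to\infty$, as one sees by approximating $F$ in $L^1$ by step functions. Hence $M(-\infty)=M(+\infty)=0$. By~(\ref{M}) this is possible only if $Q_\lambda\equiv0$, that is, $F=0$. This contradiction shows that $I$ is not identically zero.

\subsection{Analyticity}

Now assume that $\int e^{b|\eta|}|F|\,d\eta<\infty$ for some $b>0$. For complex $\lambda$ with $|{\rm Im}\,\lambda|<b/4$ we replace $\bar u$ by an independent unknown $\tilde u$:
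\[
u'=-inu+iFe^{i\lambda\eta},\qquad \tilde u'=in\tilde u-i\bar Fe^{-i\lambda\eta},\qquad n=u\tilde u .
\]
The same contraction gives a solution near $-\infty$ which is holomorphic in $\lambda$, with $\tilde u=\bar u$ for real $\lambda$.

Put $K=\int|F|$ and choose $T>0$ so that
\[
2(2K+1)\int_T^\infty|F|e^{b\eta/2}d\eta<b/8 .
\]
For $\lambda$ in a small disc about any real point, the solution extends to $\eta=T$, where $|u|,|\tilde u|\le K+1$ and $|{\rm Im}\,n|<b/8$. As long as $|{\rm Im}\,n|\le b/4$, variation of constants gives $|u|,|\tilde u|\le(2K+1)e^{b\eta/4}$. Therefore
\[
|n'|=\bigl|Fe^{i\lambda\eta}\tilde u-\bar Fe^{-i\lambda\eta}u\bigr|\le2(2K+1)|F|e^{b\eta/2}.
\]
By the choice of $T$, the bound $|{\rm Im}\,n|<b/4$ persists for all $\eta\ge T$, and $n$ converges uniformly in the disc as $\eta\to\infty$. Its limit is a holomorphic extension of $I$. We have proved the following result.

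\begin{theorem}\label{T1}
Let $F\ne0$. If $(1+|\eta|)F$ is integrable, then $I$ is continuous and not identically zero. If $e^{b|\eta|}F$ is integrable for some $b>0$, then $I$ is real analytic. In that case any bounded interval contains only finitely many detunings for which the oscillator returns to rest.
\end{theorem}

The theorem applies to any solution of~(\ref{MD}) at fixed $\zeta$, with $Q=\bar q$, $F=-(\bar f_1+\bar f_2)$ and $\eta=\tau$. Suppose that the support of $g$ has a finite accumulation point and that the medium is initially at rest. Then a nonzero field which decays exponentially in time always leaves positive energy $\langle I\rangle$ in the particles. This conclusion also covers pulses whose shape or velocity oscillates.

\section{Moving Waves and Line Broadening}

We now remove the assumption of exponential decay. Linear waves $e^{-ik\eta}$ of~(\ref{ODE}) obey the dispersion relation
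\[
D(k)\equiv k+\alpha+\int\frac{dm}{k-\lambda}=0 .
\]
Suppose that it has a root $k=x+i\rho$ with $\rho>0$, and consider any moving solitary wave. Then $F\in H^1(\mathbb R)$, and $Q(\pm\infty)=0$ for $m$-almost every oscillator.

Put $e=1/(k-\lambda)$, and let $\|\cdot\|$ be the norm of $L^2(m)$. The imaginary part of $D(k)=0$ gives $\|e\|=1$. The amplitudes
\[
a_+=F+\int eQ\,dm,\qquad a_-=F+\int\bar eQ\,dm
\]
satisfy
\begin{equation}\label{apm}
ia_+'=ka_++\int\kappa e|Q|^2Q\,dm,\qquad ia_-'=\bar ka_-+\int\kappa\bar e|Q|^2Q\,dm .
\end{equation}
By~(\ref{flux}) we have $\|Q\|=|F|$, and so
\[
|a_\pm|\le2|F|,\qquad |a_++a_-|\ge2(1-\|{\rm Re}\,e\|)\,|F| .
\]
Since ${\rm Im}\,e\ne0$, we have $\|{\rm Re}\,e\|<1$. Thus $A=|a_+|^2+|a_-|^2$ is comparable to $|F|^2$.

To estimate the nonlinear terms we integrate $h'$ in~(\ref{h}) from $\eta$ to $\infty$:
\[
\tfrac12\kappa|Q|^4\le|\lambda||Q|^2+2|F||Q|+2\int_\eta^\infty|F'||Q|\,ds .
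\]
We multiply by $|e|^2\le C/(1+|\lambda|)$, integrate against $m$, and use~(\ref{flux}). This gives
\[
\int\kappa|e|^2|Q|^4dm\le C\Bigl(|F(\eta)|^2+\int_\eta^\infty|F'||F|\,ds\Bigr).
\]
The right-hand side is bounded and tends to zero as $\eta\to+\infty$. Integration from $-\infty$ gives the same conclusion at the other end. By the Cauchy-Schwarz inequality, the integrals in~(\ref{apm}) are locally integrable in $\eta$, which justifies the differentiation there, and they are $o(|F|)$ as $|\eta|\to\infty$.

It follows that for large $|\eta|$
\[
(|a_+|^2-|a_-|^2)'=2\rho A+o(A)\ge\rho A .
\]
Integration gives $\rho\int_\eta^\infty A\le A(\eta)$ for large positive $\eta$, so $\int_\eta^\infty A\le Ce^{-\rho\eta}$. The other tail is treated in the same way. Hence $e^{b|\eta|}F$ is integrable for $0<b<\rho/2$.

Next we show that a nonreal root exists for all $v\in(0,1)$ and all $\omega$, provided that
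\begin{equation}\label{full}
\int\frac{dg(\Delta)}{(\Delta-x)^2}=\infty\qquad\mbox{for every real }x .
\end{equation}
We use a curve familiar from free probability~\cite{Biane}. For each real $x$, the integral $\int dm/((\lambda-x)^2+y^2)$ decreases strictly from $\infty$ to $0$ as $y$ runs over $(0,\infty)$. It equals $1$ at a unique $y(x)>0$, which is continuous in $x$. On the curve $k=x+iy(x)$ the function $D$ is real, and the Cauchy-Schwarz inequality gives $|D-x-\alpha|\le(\int dm)^{1/2}$. Therefore $D$ changes sign on this curve and has a zero there.

Finally, suppose that a moving solitary wave has $e^{b|\eta|}F$ integrable. Almost every particle returns to rest, so by continuity $I(\Delta/\sigma+w)=0$ on the whole support of $g$. If this support has a finite accumulation point, Theorem~\ref{T1} gives $F=0$. By~(\ref{flux}) the whole solution is then zero. We summarize these conclusions.

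\begin{theorem}\label{T2}
Let the support of $g$ have a finite accumulation point.
\begin{enumerate}
\item[(a)] There is no moving solitary wave with exponentially decaying fields.
\item[(b)] If $D$ has a nonreal zero for given $0<|v|<1$ and $\omega$, there is no solitary wave with these parameters.
\item[(c)] If (\ref{full}) holds, there is no solitary wave for any $v\ne0$ and any $\omega$.
\end{enumerate}
\end{theorem}

Condition~(\ref{full}) holds for every positive continuous density, and so for Gaussian, Lorentzian and Voigt lines of any width. Part (b) covers narrow lines of other shapes at the parameters of the family~(\ref{pulse}). Indeed, when $\omega=0$ and $g\to\delta_{\Delta_0}$ weakly, $D$ converges locally uniformly in the upper half-plane to $k+1/(k-\Omega)$. The zero $(\Omega+i\beta)/2$ of this function persists by Hurwitz's theorem.

\section{Solitary Wave Solutions}

\subsection{Two-hump waves for a discrete line}

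By Theorem~\ref{T2}, a bounded line can carry an exponentially localized moving wave only if it consists of finitely many frequencies. We now show that every finite number occurs. The waves consist of two pulses, the second of which takes back the excitation left by the first.

Fix $0<v<1$ and $\Omega=\Delta_0/\sigma\in(-2,2)$. We study~(\ref{ODE}) with one main oscillator and $N$ weakly coupled ones:
\begin{equation}\label{fin}
iF'=-\alpha F+m_0Q_0+\varepsilon\sum_{j=1}^Nc_jQ_j,\qquad
iQ_j'=(\lambda_j+\kappa_j|Q_j|^2)Q_j-F,\quad 0\le j\le N .
\end{equation}
Here $\kappa_0=1$, and the weights $c_j>0$ are fixed. The parameters $\alpha$, $m_0-1$ and $\lambda_0-\Omega$ are continuous functions of $\varepsilon\ge0$ of size $O(\sqrt\varepsilon)$. The vector $(\lambda_1,\dots,\lambda_N)$ ranges over a compact box $\Lambda$.

Let $I_j(\lambda_j)$ be the residual intensity of oscillator $j\ge1$ under the force $F_\Omega$, and let $\nu_j=\lambda_j+\kappa_jI_j$ be its final frequency. We assume that all $I_j>0$ on $\Lambda$. The estimates below are uniform on $\Lambda$.

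\emph{The first pulse.} At $\varepsilon=0$ the linear part $\mathcal L$ of~(\ref{fin}) has the eigenvalues $(\pm\beta-i\Omega)/2$ and $-i\lambda_j$, $j\ge1$. The eigenvalue with positive real part is simple. For small $\varepsilon$ it continues to an eigenvalue $\mu$ with a continuous eigenvector $U_0$, and $|e^{\mathcal Lt}|\le Ce^{\beta t}$ for $t\ge0$. Write $U=(F,Q_0,\dots,Q_N)$ and let $\mathcal N$ denote the cubic terms. The equation
\[
U(\eta)=e^{\mu\eta}U_0+\int_{-\infty}^\eta e^{\mathcal L(\eta-s)}\mathcal N(U(s))\,ds
\]
is a contraction near $-\infty$ in the norm $\sup e^{-2\beta\eta/5}|U|$. Its solution is global, since the moduli of the components grow at most exponentially. It is continuous in the parameters, uniformly on each half-line $\eta\le T$. We normalize $U_0$ so that $(F,Q_0)=(F_\Omega,Q_\Omega)$ at $\varepsilon=0$.

This solution satisfies~(\ref{flux}). By~(\ref{h}) it also satisfies $\alpha|F|^2+\int h\,dm=0$. Explicitly,
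\begin{equation}\label{cons}
|F|^2-m_0|Q_0|^2=\varepsilon\sum_{j\ge1}c_j|Q_j|^2,\qquad
H=\tfrac12m_0|Q_0|^4+\varepsilon\sum_{j\ge1}c_jh_j,
\end{equation}
where $H=-\alpha|F|^2+2m_0{\rm Re}\,\bar FQ_0-\lambda_0m_0|Q_0|^2$.

\emph{Normal modes.} Let $k=x+i\rho$, $\rho>0$, be the root of $k+\alpha+m_0/(k-\lambda_0)=0$. Then $k=(\Omega+i\beta)/2+O(\sqrt\varepsilon)$ and $k-\lambda_0=\sqrt{m_0}\,e^{i\chi}$, with $\sin\chi$ positive and bounded away from zero. Put
\[
a_\pm=F+e^{\mp i\chi}\sqrt{m_0}\,Q_0,\qquad |a|^2=|a_+|^2+|a_-|^2 .
\]
The quantity $|a|^2$ is comparable to $|F|^2+|Q_0|^2$. Using $k+\bar k=\lambda_0-\alpha$, we find
\begin{align}
|a_+|^2-|a_-|^2&=4\sqrt{m_0}\,\sin\chi\;{\rm Im}\,\bar FQ_0,\label{id1}\\
(k-\lambda_0)\,\bar a_-a_+&=H-\bar k\,(|F|^2-m_0|Q_0|^2).\label{id2}
\end{align}
Suppose that $|a|$ is small and that $\frac12\sqrt{I_j}<|Q_j|<2\sqrt{I_j}$ for $j\ge1$. Then (\ref{fin}), (\ref{cons}) and (\ref{id2}) give
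\begin{equation}\label{est}
a_\pm'=(\pm\rho-ix)a_\pm+O(|a|^3+\varepsilon),\qquad |a|^2\ge c\varepsilon,\qquad |a_+a_-|\le C(\varepsilon+|a|^4).
\end{equation}
The middle inequality allows us to write the error term as $O((|a|^2+\sqrt\varepsilon)|a|)$.

\emph{The interval between the pulses.} At $\varepsilon=0$, formula~(\ref{pulse}) shows that $a_-\to0$ and $a_+/a_-\to0$ as $\eta\to\infty$. Fix a small $r>0$. We can then fix $T$ so that, for all small $\varepsilon$,
\[
|a_+(T)|<|a_-(T)|<r,\qquad \bigl||Q_j(T)|-\sqrt{I_j}\bigr|<r\quad(j\ge1).
\]
Let $[T,\eta_*)$ be the maximal interval on which $|a_+|<|a_-|<2r$ and $\frac12\sqrt{I_j}<|Q_j|<2\sqrt{I_j}$. On this interval~(\ref{est}) gives
\begin{equation}\label{pass}
a_-'/a_-=-\rho-ix+O(|a_-|^2+\sqrt\varepsilon),\qquad (|a_+|^2-|a_-|^2)'\ge\rho|a|^2 .
\end{equation}
Hence $|a_-|\le re^{-\rho(\eta-T)/2}$. Since $|Q_j|$ changes at a rate of at most $|F|\le C|a_-|$, its total change is at most $Cr$. For small $r$ the interval can therefore end only when $|a_+|=|a_-|$. It does end, with $\eta_*=O(\ln(1/\varepsilon))$, because $|a|^2\ge c\varepsilon$. By~(\ref{pass}) the crossing is transversal, so $\eta_*$ is continuous in the parameters for $\varepsilon>0$.

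At $\eta_*$ the two inequalities in~(\ref{est}) show that $|a_-|^2$ is comparable to $\varepsilon$. The error term in~(\ref{pass}) has a bounded integral over $[T,\eta_*]$. Therefore
\begin{equation}\label{etastar}
\eta_*=\frac1\beta\ln\frac1\varepsilon+O(1),\qquad \arg a_-(\eta_*)=-\frac\Omega2\eta_*+O(1).
\end{equation}
Here the arguments of $a_-$ and $Q_j$ at $\eta=T$ are chosen continuously on the box $[0,\varepsilon_0]\times\Lambda$, and are then continued in $\eta$.

For $j\ge1$ we have
\[
(\arg Q_j)'=-\lambda_j-\kappa_j|Q_j|^2+{\rm Re}(F/Q_j),
\]
and the last term has a bounded integral over $[T,\eta_*]$. For any fixed $T'>T$, the modulus $|Q_j|$ varies on $[T',\eta_*]$ by at most $Ce^{-\rho(T'-T)/2}$. Moreover, $|Q_j(T')|^2\to I_j$ if we let first $\varepsilon\to0$ and then $T'\to\infty$. It follows that $\arg Q_j(\eta_*)=-(\nu_j+o(1))\eta_*$. The same argument shows that $F-F_\Omega\to0$ uniformly on $\eta\le\eta_*$.

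At $\eta_*$ we have $|F|>\sqrt{m_0}|Q_0|$ by~(\ref{cons}), and $Q_0/F$ is real by~(\ref{id1}). Thus $a_-/F$ lies in the right half-plane and has a bounded continuous argument. The ratios $Q_j/F$ at $\eta_*$ therefore have arguments $\theta_j$ which are continuous in the parameters for $\varepsilon>0$ and satisfy
\begin{equation}\label{theta}
\theta_j=\Bigl(\frac\Omega2-\nu_j+o(1)\Bigr)\frac1\beta\ln\frac1\varepsilon .
\end{equation}

\emph{The second pulse.} Suppose that every $\theta_j$ is a multiple of $\pi$. Then $U(\eta_*)$ is real up to a common phase. System~(\ref{fin}) is invariant under phase rotations and under $U(\eta)\to\bar U(-\eta)$. By uniqueness,
\[
U(\eta_*+s)=e^{i\varphi}\,\bar U(\eta_*-s)
\]
for some $\varphi$. The solution then decays exponentially at both ends and is a solitary wave. Since $\bar F_\Omega(-\eta)=F_\Omega(\eta)$, its field is
\begin{equation}\label{two}
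F(\eta)=F_\Omega(\eta)+e^{i\varphi}F_\Omega(\eta-L)+o(1),\qquad L=2\eta_*=\frac2\beta\ln\frac1\varepsilon+O(1),
\end{equation}
uniformly in $\eta$. It remains to satisfy the phase conditions, which we do in two cases.

First let $g=\delta_{\Delta_0}$, and let $\omega$ be small and of fixed sign. This is~(\ref{fin}) with $N=1$, $Q_1=Z$, $\kappa_1=0$, $c_1=m_0=1$ and
\[
\varepsilon=\frac{w^2}{1-v^2},\qquad\lambda_0=\Omega+w,\qquad\lambda_1=w .
\]
By~(\ref{area}), $I_1(\lambda_1)=|\int F_\Omega e^{i\lambda_1\eta}d\eta|^2$ is positive near $\lambda_1=0$. Formula~(\ref{theta}) becomes
\[
\theta_1=(\Omega/\beta+o(1))\ln(1/|\omega|).
\]
If $\Omega\ne0$, this continuous function takes the value $\pi n\,{\rm sgn}\,\Omega$ for every large integer $n$.

Next let $\omega=0$, $m_0=1-\varepsilon$, $\kappa_j=1$ and $\lambda_j=\Delta_j/\sigma$. By Theorem~\ref{T1} for the force $F_\Omega$, the function $I$ is analytic, bounded and not identically zero. Hence $\nu=\lambda+I(\lambda)$ is analytic and nonconstant. Inside any prescribed open intervals we can therefore choose segments $[\lambda_j^-,\lambda_j^+]$ on which $I>0$, with $\nu(\lambda_j^-)\ne\nu(\lambda_j^+)$. Let $\Lambda$ be their product. Choose $\nu_j^0$ strictly between these two values, and let $n_j$ be an integer nearest to $(\Omega/2-\nu_j^0)\ln(1/\varepsilon)/(\pi\beta)$.

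By~(\ref{theta}), for small $\varepsilon$ the function $\theta_j-\pi n_j$ has opposite signs on the two faces $\lambda_j=\lambda_j^\pm$ of $\Lambda$. The Poincar\'e-Miranda theorem~\cite{Kulpa} states that $N$ continuous functions with this property on an $N$-dimensional box have a common zero. We arrive at the following result.

\begin{theorem}\label{T3}
Let $0<v<1$, $\Omega=\Delta_0/\sigma\in(-2,2)$ and $\beta=\sqrt{4-\Omega^2}$.
\begin{enumerate}
\item[(a)] Let $g=\delta_{\Delta_0}$ with $\Delta_0\ne0$. There are a positive and a negative sequence of frequencies $\omega_n\to0$, with
\[
\ln(1/|\omega_n|)=(\pi\beta/|\Omega|+o(1))\,n,
\]
for which (\ref{MD}) has a solitary wave of velocity $v$.
\item[(b)] Let $J_1,\dots,J_N$ be disjoint open intervals not containing $\Delta_0$, and let $c_j>0$ with $\sum c_j=1$. For every sufficiently small $\varepsilon>0$ there are $\Delta_j\in J_j$ such that the line
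\[
g=(1-\varepsilon)\delta_{\Delta_0}+\varepsilon\sum_{j=1}^Nc_j\delta_{\Delta_j}
\]
carries a solitary wave of velocity $v$ and frequency $0$.
\end{enumerate}
All these waves decay exponentially and have the two-hump form~(\ref{two}).
\end{theorem}

\subsection{Standing waves}

The obstruction of Theorem~\ref{T2} is absent at $v=0$, because no particle has to return to rest. As for two-level gratings~\cite{KKM}, the problem then reduces to a quadrature. For $\omega>0$, real $S$ and real $P$, equations~(\ref{TW}) become
\begin{equation}\label{stand}
F_{1,2}=\tfrac12\bigl(-S\pm iS_\zeta/\omega\bigr),\qquad S_{\zeta\zeta}=2\omega\langle P\rangle-\omega^2S,\qquad (d+P^2)P=S,
\end{equation}
where $d=\omega+\Delta$. We assume that
\begin{equation}\label{cond}
0<\omega<2\Bigl\langle\frac1{\max(d,0)}\Bigr\rangle,\qquad\mbox{with }1/0=\infty .
\end{equation}
For every $g$ this holds for all small $\omega>0$. Indeed, the average is infinite for small $\omega$ if $g$ gives weight to $\Delta<0$. Otherwise it is at least $\langle1/(1+\Delta)\rangle$ for $\omega\le1$.

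Take a large $K$ and let $0<S<S_K=2(K/3)^{3/2}$. For $d\ge-K$ we choose the unique positive root $P$ of the cubic in~(\ref{stand}), which satisfies $P\le\sqrt{\max(-d,0)}+S^{1/3}$. For $d<-K$ we choose the root in $(-\sqrt{|d|/3},0)$, which satisfies $|P|\le3S/(2K)$. On both branches $P^2$ increases with $S$, so $P/S=1/(d+P^2)$ decreases strictly.

Consequently $\Phi(S)=2\omega\langle P\rangle-\omega^2S$ is continuous and bounded, and $\Phi/S$ decreases strictly. If $g(d<0)=0$, then $\Phi/S$ has a positive or infinite limit as $S\to0$, by~(\ref{cond}). If $g(d<0)>0$, we take $K$ so large that $g(-K\le d<0)>0$, and then $\Phi(0+)>0$.

Put $W(S)=\int_0^S\Phi$. Since $\Phi\le2\omega(\sqrt K+S^{1/3})-\omega^2S$, we have $W(S_K/2)<0$ for large $K$. Thus $W$ has a first positive zero $S_0<S_K/2$. Because $\Phi$ changes sign only once, $\Phi(S_0)<0$. The formula
\begin{equation}\label{quad}
|\zeta|=\int_S^{S_0}\frac{ds}{\sqrt{2W(s)}}
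\end{equation}
defines an even solution of~(\ref{stand}). If the integral converges at $S=0$, we continue the solution by $S=P=0$, which keeps $S$ and $S_\zeta$ Lipschitz continuous.

Near zero $W\ge cS^2$, so $S$ decays at least exponentially. Also $\int S_\zeta^2\,d\zeta=2\int_0^{S_0}\sqrt{2W}\,dS$ is finite. If $g(d<0)=0$, then $|P|\le S^{1/3}$. If $g(d<0)>0$, then $W\ge cS$ near zero, so the support is compact, and $P$ is bounded. In both cases the energy is finite.

\begin{theorem}\label{T4}
For every line shape and every $\omega$ satisfying~(\ref{cond}), formula~(\ref{quad}) gives a standing solitary wave. It has compact support if $g(\Delta<-\omega)>0$. In particular, Gaussian and Lorentzian lines carry compactly supported standing waves at every $\omega>0$.
\end{theorem}

In these compactly supported waves the fields are continuous, while the polarization jumps at the edges. This is admissible because~(\ref{MD}) contains no spatial derivative of $q$. Solitons supported by such jumps are known for cavity polaritons~\cite{GYS}.

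\section{Conclusion}

We studied solitary waves in a plasmonic Bragg grating with a general spectral line. Moving waves of finite energy do not exist for a line with positive continuous density, however narrow, in contrast to the $2\pi$-pulses of two-level gratings. They do exist for suitable lines with any finite number of frequencies. For a single nonzero detuning, each known pulse is accompanied by infinitely many two-hump waves of the same velocity. Standing waves exist for every line.

Several questions remain open. For non-discrete lines which violate~(\ref{full}), we have not excluded waves with slower than exponential decay at parameters where $D$ has no nonreal zero. We have not estimated the distance over which a pulse survives in a weakly broadened medium. The stability of the new waves, and the relation of the standing waves to the polarization ``hot spots'' seen in~\cite{GKMM}, also require further study.

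\end{document}
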